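\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Weyl's law on singular K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler space of dimension $n$ and $T$ a positive current with bounded potential in a K\"ahler class, whose Monge--Amp\`ere density lies in $L(\log L)^p$ for some $p>n$. We prove that the Laplacian of $T$ obeys Weyl's law with the classical constant, and that the local Weyl law holds in $L^q$ for $q<p/n$. No curvature bound is assumed, and $T$ need not be smooth anywhere. The law fails for $p<n$. The proof combines an integral bound for the heat kernel with a compactness theorem for divergence-free coefficients.
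\end{abstract}

\maketitle

\section{Introduction}

Weyl's law is the basic link between the spectrum of a Laplace operator and the underlying geometry: the growth of the eigenvalues determines dimension and volume. It is known far beyond smooth metrics. It holds for uniformly elliptic operators with measurable coefficients (see \cite{BS}, \cite{BNR}) and for non-collapsed spaces with Ricci curvature bounded below (see \cite{AHT}, \cite{ZhZh}).

The metrics obtained from degenerate complex Monge--Amp\`ere equations (see \cite{Ko}, \cite{EGZ}) belong in general to neither class. Their volume form is controlled, but their second derivatives are only measures, and the underlying space may be singular.

Spectral theory on singular varieties was developed for the Fubini--Study metric by Li and Tian \cite{LT}. Guo, Phong, Song and Sturm \cite{GPSS2} extended it to currents on normal K\"ahler spaces which have bounded potentials and finite $p$-Nash entropy, $p>n$, and are smooth outside an analytic set. They proved that the spectrum is discrete and that $\lambda_k\geq ck^{a}$ for some $a>0$. For smooth metrics with density bounded in some $L^{1+\epsilon}$, Zhang and Zhang \cite[Theorem 8.1]{ZZ1} obtained the Weyl order $k^{1/n}$ up to a power of $\log k$. Asymptotics are available for $n=1$ (see \cite{So}), and when a lower Ricci bound makes the metric completion an RCD space (see \cite{Sz}, \cite{GSS}). To our knowledge, it has remained open whether Weyl's law holds in the class of \cite{GPSS2}. We show that it does, and that no smoothness is needed.

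Let $X$ be a compact, reduced and irreducible complex space of dimension $n$ with a K\"ahler form $\omega$.\footnote{Smooth functions, K\"ahler potentials and plurisubharmonic (psh) functions on $X$ are locally restrictions of such objects under embeddings into $\C^N$. We use $d^c=i(\overline\partial-\partial)$ and write $\beta=dd^c|z|^2/4$ for the Euclidean K\"ahler form.} Let $\varphi$ be a bounded $\omega$-psh function and $T=\omega+dd^c\varphi$. For real $u\in C^\infty(X)$ set
\[
\mu=\frac{T^n}{n!},\qquad \Gamma(u)=\frac{du\wedge d^cu\wedge T^{n-1}}{(n-1)!},\qquad E(u)=\int_X\Gamma(u).
\]
If $T$ is a smooth metric, then $\mu$ is its volume and $E$ its Dirichlet integral. The Laplacian $\Delta\geq0$ of $T$ is the self-adjoint operator on $L^2(\mu)$ associated with $E$ (see section \ref{sec:lap}). Its eigenvalues $\lambda_1\leq\lambda_2\leq\dots$ are the min-max values of $E(u)/\int u^2d\mu$ on $C^\infty(X)$. With real orthonormal eigenfunctions $e_k$, we write
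\[
N(\lambda)=\#\{k:\lambda_k\leq\lambda\},\qquad \rho_\lambda=\sum_{\lambda_k\leq\lambda}e_k^2,\qquad V=\mu(X),
\]
and $P_t(x,y)$ for the heat kernel. Our assumption is
\begin{equation}\label{eq:ent}
T^n=f\omega^n,\qquad \int_X f\log^p(e+f)\,\omega^n<\infty\quad\mbox{for some }p>n.
\end{equation}

\begin{thm}\label{thm:main}
Assume \eqref{eq:ent}, and let $c_n=1/((4\pi)^n n!)$. Then $\Delta$ has compact resolvent, and
\[
\lim_{\lambda\to\infty}\lambda^{-n}N(\lambda)=c_nV.
\]
Moreover, for $1\leq q<p/n$, we have in $L^q(\mu)$
\[
\lim_{\lambda\to\infty}\lambda^{-n}\rho_\lambda=c_n,\qquad \lim_{t\to0}\,(4\pi t)^nP_t(x,x)=1.
\]
\end{thm}

This covers the currents of \cite[Definition 3.1]{GPSS2}. It also covers every bounded solution of $T^n=f\omega^n$ with $f\in L^{1+\epsilon}$, and then all $q<\infty$ are allowed. In particular, it applies to singular K\"ahler--Einstein metrics on klt spaces and to $\omega$ itself. The density $f$ may be nowhere continuous, and it may vanish on a set of positive measure.

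The usual heat kernel proof of Weyl's law needs a pointwise bound $P_t(x,x)\leq Ct^{-n}$. No such bound holds uniformly, even for bounded densities, because small balls can have less than Euclidean volume by a logarithmic factor (see \cite{ZZ2}). We replace it by a bound in the mean.

\begin{thm}\label{thm:heat}
Assume \eqref{eq:ent}, and let $1<q<p/n$. Then $\Delta$ has compact resolvent and bounded eigenfunctions, and
\[
\|P_t(x,x)\|_{L^q(\mu)}\leq Ct^{-n}\qquad\mbox{for }0<t\leq1,
\]
where $C$ depends only on $X,\omega,p,q$ and on upper bounds for $\osc\varphi$ and the integral in \eqref{eq:ent}.
\end{thm}

As $q>1$, sets of small volume carry only a small share of the spectral density. The rest of $X$ is covered by cubes on which the coefficients of $E$ are close to constants in total variation. This is much weaker than ellipticity. It suffices because $T^{n-1}$ is closed, which makes the coefficients divergence-free (Theorem \ref{thm:neumann}).

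The threshold $n$ in \eqref{eq:ent} cannot be lowered. We do not decide the endpoint $p=n$.

\begin{thm}\label{thm:sharp}
On a flat torus of any dimension $n$ there is a current $T$ with continuous potential and $T^n=f\omega^n$ such that $\int f\log^p(e+f)\,\omega^n<\infty$ for all $p<n$, while the spectral subspace of $\Delta$ for $[0,\lambda]$ has dimension at least $e^{c\lambda}$ for some $c>0$ and all large $\lambda$.
\end{thm}

Section \ref{sec:pre} contains the compactness theorem, which is a statement about cubes in $\R^d$. In section \ref{sec:lap} we construct $\Delta$ and prove Theorem \ref{thm:heat}. Section \ref{sec:weyl} combines the two to prove Theorem \ref{thm:main}, and ends with the example of Theorem \ref{thm:sharp}.

\section{Precompactness for divergence-free coefficients}\label{sec:pre}

Let $d\geq2$ and $Q_0=(0,1)^d$. Total variations of matrix-valued measures are taken with respect to the operator norm.

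\begin{defn}
Let $Q\subset\R^d$ be an open cube of side $r$. Let $A=(A^{ij})$ be a symmetric positive semidefinite matrix of finite measures on $Q$, and $0\leq m\in L^1(Q)$. The pair $(A,m)$ is $\delta$-flat on $Q$ if $\sum_i\partial_iA^{ij}=0$ for all $j$ and
\[
|A-I\,dx|(Q)+\int_Q|m-1|\,dx\leq\delta r^d.
\]
\end{defn}

This notion is invariant under rescaling $Q$ to $Q_0$. The next lemma is a variant of Allard's strong constancy lemma \cite{Al}, and we follow the argument used in \cite{DR}.

\begin{lem}\label{lem:allard}
Let $(A_k,m_k)$ be $\delta_k$-flat on $Q_0$ with $\delta_k\to0$. Let $u_k\in C^\infty(Q_0)$ be uniformly bounded, with $\sup_k\int A_k(\nabla u_k,\nabla u_k)<\infty$. Then a subsequence converges in $L^2(Q_0)$ to some $u\in H^1(Q_0)$, and along it
\[
\int|\nabla u|^2dx\leq\liminf\int A_k(\nabla u_k,\nabla u_k).
\]
\end{lem}

\begin{proof}
Fix $\chi\in C^\infty_{cpt}(Q_0)$ and set
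\[
w_k=\chi u_k,\qquad b_k=A_k\nabla w_k,\qquad R_k=w_k(A_k-I\,dx).
\]
By the Cauchy--Schwarz inequality the vector measures $b_k$ have bounded total variation, while that of $R_k$ tends to $0$. As $A_k$ is divergence-free,
\[
\nabla w_k=b_k-\dv R_k.
\]
We mollify this identity at a scale so small that $w_k$ changes by at most $1/k$ uniformly. So we may assume that $b_k$ and $R_k$ are smooth, with compact support in $Q_0$ and the same $L^1$-bounds. With the Newton kernel $\Phi$,
\[
w_k=\sum_i\partial_i\Phi*b_k^i-\sum_{i,j}\partial_i\partial_j(\Phi*R_k^{ij}).
\]
The first sum is precompact in $L^1(Q_0)$ by the Kolmogorov--Riesz criterion, since $\nabla\Phi\in L^1_{loc}$. The second tends to $0$ in measure by the Calder\'on--Zygmund weak $(1,1)$ inequality. So a subsequence of $w_k$ converges in measure. We let $\chi$ run through an exhaustion and take a diagonal sequence. Being bounded, $u_k$ then converges in $L^2$ to some $u$.

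For $\xi\in C^\infty_{cpt}(Q_0,\R^d)$, positivity and the divergence condition give
\begin{align*}
\int A_k(\nabla u_k,\nabla u_k)&\geq2\int A_k(\nabla u_k,\xi)-\int A_k(\xi,\xi)\\
&=-2\sum_{i,j}\int u_k\,\partial_i\xi_j\,A_k^{ij}-\int A_k(\xi,\xi).
\end{align*}
The right-hand side tends to $-2\int u\dv\xi\,dx-\int|\xi|^2dx$. Taking the supremum over $\xi$ finishes the proof.
\end{proof}

Let $\nu_i$ be the Neumann eigenvalues of $Q_0$. Let $\psi_i$ be the corresponding products of cosines, orthonormal in $L^2(dx)$, so that $\psi_i^2\leq2^d$.

\begin{thm}\label{thm:neumann}
Given $\Lambda>0$, $q>1$ and $\epsilon>0$, there is $\delta>0$ with the following property. If $(A,m)$ is $\delta$-flat on $Q_0$, then every bounded $u\in C^\infty(Q_0)$ satisfies
\begin{multline*}
\Lambda\int u^2m\,dx-\int A(\nabla u,\nabla u)\\
\leq\sum_i(\Lambda-\nu_i)_+\Big(\int u\psi_im\,dx\Big)^2+\epsilon\Big(\int|u|^{2q}m\,dx\Big)^{1/q}.
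\end{multline*}
\end{thm}

\begin{proof}
Otherwise there are $(1/k)$-flat pairs $(A_k,m_k)$ and functions $u_k$ with $\int|u_k|^{2q}m_k\,dx=1$ and
\begin{equation}\label{eq:contra}
F_k(u_k)-\int A_k(\nabla u_k,\nabla u_k)>\epsilon,
\end{equation}
where
\[
F_k(u)=\Lambda\int u^2m_k\,dx-\sum_i(\Lambda-\nu_i)_+\Big(\int u\psi_im_k\,dx\Big)^2.
\]
The quadratic forms $F_k$ are bounded on $L^2(m_k\,dx)$ uniformly in $k$. In particular, the energies in \eqref{eq:contra} are bounded.

Let $\eta_R$ be smooth and bounded, with $0\leq\eta_R'\leq1$ and $\eta_R(t)=t$ for $|t|\leq R$. Replacing $u_k$ by $\eta_R(u_k)$ does not increase the energy, and changes $u_k$ by at most $R^{1-q}$ in $L^2(m_k\,dx)$. For a large fixed $R$, the truncated functions therefore satisfy \eqref{eq:contra} with $\epsilon/2$ in place of $\epsilon$. Lemma \ref{lem:allard} yields $u\in H^1(Q_0)$ with
\[
\Lambda\int u^2dx-\sum_i(\Lambda-\nu_i)_+\Big(\int u\psi_i\,dx\Big)^2-\int|\nabla u|^2dx\geq\epsilon/2.
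\]
But the left-hand side equals $-\sum_i(\nu_i-\Lambda)_+(\int u\psi_i\,dx)^2\leq0$.
\end{proof}

\section{The Laplacian of a positive current on a K\"ahler space}\label{sec:lap}

Products of currents are those of Bedford and Taylor \cite{BT2}. They are continuous along decreasing sequences of uniformly bounded potentials and do not charge analytic sets. Thus integrals over $X$ can be computed on $X_\reg$ or on a resolution of singularities. We use two further results.

\smallskip
\noindent{\bf (K)} (Ko\l{}odziej \cite[\S2.5]{Ko}.) Let $s>n$, and let $g\geq0$ satisfy $\int g\log^s(e+g)\,dx\leq1$ on the unit ball of $\C^n$. Then there is a bounded psh function $\psi$ on the ball with $(dd^c\psi)^n=g\beta^n$ and $\osc\psi\leq C(n,s)$.

\smallskip
\noindent{\bf (M)} (Dinew \cite{Di}.) If $v_1,\dots,v_n$ are bounded psh functions on a domain in $\C^n$ and $(dd^cv_i)^n\geq g_i\beta^n$ with $0\leq g_i\in L^1$, then
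\[
dd^cv_1\wedge\dots\wedge dd^cv_n\geq(g_1\cdots g_n)^{1/n}\beta^n.
\]

In this section, $C$ and $c$ denote positive constants with the dependence stated in Theorem \ref{thm:heat}. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and
\[
E_1(u)=E(u)+\|u\|^2,\qquad \tau=\frac{\omega\wedge T^{n-1}}{(n-1)!}.
\]
By Stokes' theorem, $V=\int\omega^n/n!$ and $\tau(X)=nV$.

\begin{lem}\label{lem:hardy}
(i) Let $\psi$ be a bounded psh function on an open set $U\subset X$ which is the pullback of a psh function on a ball under a holomorphic map. If $u\in C^\infty(X)$ has compact support in $U$, then
\[
\int u^2\,dd^c\psi\wedge T^{n-1}\leq4\osc\psi\int du\wedge d^cu\wedge T^{n-1}.
\]
(ii) For all $u\in C^\infty(X)$ we have $\int u^2d\tau\leq CE_1(u)$.
\end{lem}

\begin{proof}
We work on a resolution and put $R=T^{n-1}$. For smooth $\chi$, Stokes' theorem and the Cauchy--Schwarz inequality give
\begin{align*}
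\int u^2\chi\,dd^c\chi\wedge R&=-\int u^2d\chi\wedge d^c\chi\wedge R-2\int u\chi\,du\wedge d^c\chi\wedge R\\
&\leq\int\chi^2\,du\wedge d^cu\wedge R.
\end{align*}
The inequality between the outer terms extends to $\chi=\psi+\mathrm{const}$ and $\chi=\varphi+\mathrm{const}$ by decreasing regularization. Here we use convolution on the ball for $\psi$, and \cite{BK} for $\varphi$.

For (i), take $M>\osc\psi$ and $\chi=\psi-\inf\psi+M$, so that $M\leq\chi\leq2M$. For (ii), take $M>\osc\varphi$ and $\chi=\varphi-\sup\varphi-M$. Then $M\leq|\chi|\leq2M$ and $\chi\,dd^c\chi=|\chi|(\omega-T)$, which gives $\int u^2d\tau\leq2n\|u\|^2+4ME(u)$.
\end{proof}

The form $E$ need not be closable, so we pass to its relaxation, as in \cite{Mo}. Let $H$ be the Hilbert space completion of $C^\infty(X)$ with respect to $E_1$, and $j:H\to L^2(\mu)$ the natural map. Each $h\in\Dom\cE:=j(H)$ has a unique preimage $\hat h\perp\ker j$, and we define
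\[
\cE_1(h)=\|\hat h\|_H^2,\qquad\cE(h)=\cE_1(h)-\|h\|^2.
\]
Then $\cE$ is closed and densely defined, and $\Delta$ is the associated operator. By weak compactness in $H$,
\[
\cE(h)=\inf\{\liminf E(u_k):u_k\in C^\infty(X),\ u_k\to h\mbox{ in }L^2(\mu)\}.
\]
We call $(u_k)$ a {\it recovery sequence} for $h$ if $u_k\to h$ in $L^2(\mu)$ and $E(u_k)\to\cE(h)$. This is equivalent to $u_k\to\hat h$ in $H$. Composition with a smooth contraction of $\R$ does not increase $E$. Hence $\cE$ is a Dirichlet form, and if $a\leq h\leq b$, then $h$ has a recovery sequence with values in $[a,b]$. As $\cE(1)=0$, the semigroup $e^{-t\Delta}$ is positive and preserves constants.

Suppose that $T$ is a smooth metric outside an analytic set $S\supset X\setminus X_\reg$, as in \cite{GPSS2}. Then $\Delta$ is the usual Friedrichs Laplacian of $X\setminus S$. Indeed, $E$ is then the Dirichlet integral on $X\setminus S$, and $S$ has capacity zero. To see the latter, take on a resolution a quasi-psh function $v\leq0$ which has logarithmic poles along the preimage of $S$ and is smooth elsewhere. By Stokes' theorem, $\max(v,-2k)$ has energy $O(k)$. So the standard cut-off functions of $v/k$ have energy $O(1/k)$.

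From now on we assume \eqref{eq:ent}. We treat the singularities of $X$ by means of finite projections.

\begin{lem}\label{lem:proj}
There are a finite open cover $(U_\alpha)$ of $X$ and holomorphic maps $\pi_\alpha:U_\alpha\to\C^n$ whose fibers have bounded cardinality, such that $\pi_\alpha^*\beta\leq C\omega$ and $T^n=f_\alpha\,\pi_\alpha^*\beta^n$ on $U_\alpha$. The function
\[
L=\sum_\alpha1_{U_\alpha}\log(e+f_\alpha)\geq1
\]
satisfies $\int L^pd\mu\leq C$.
\end{lem}

\begin{proof}
Take local branched coverings given by linear projections, and shrink their domains. Write $\pi_\alpha^*\beta^n=J\omega^n$, so that $f_\alpha=f/J$. In a chart of a resolution, $\omega^n$ has bounded density, and $\pi_\alpha^*\beta^n$ has density $|g|^2$ with $g\not\equiv0$ holomorphic. Hence $J^{-a}\in L^1(U_\alpha,\omega^n)$ for some $a>0$. Distinguishing the cases $f\geq J^{-a/2}$ and $f<J^{-a/2}$, we obtain
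\[
f\log^p(e+f/J)\leq C\big(f\log^p(e+f)+1+J^{-a}\big).\qedhere
\]
\end{proof}

The same inequality shows that finite $p$-Nash entropy on a resolution, as assumed in \cite{GPSS2}, implies \eqref{eq:ent}.

Fix $1<q<p/n$, and put $\theta=1/q$ and $s=\theta p\in(n,p)$. Estimates for $\Delta$ via an auxiliary Monge--Amp\`ere equation go back to \cite{GPSS1}, building on \cite{GPT}; see also \cite{GT}, \cite{WZ}. We solve the auxiliary equation on balls whose radius is a free parameter.

\begin{lem}\label{lem:trace}
Let $F\subset X$ be a Borel set, $K\geq1$, and $M=\int_F(L+\log K)^sd\mu$. Then, for all $u\in C^\infty(X)$,
\[
\int_Fu^2d\mu\leq CM^{1/n}E_1(u)+\frac CK\int u^2d\tau.
\]
\end{lem}

\begin{proof}
We may assume $M>0$. For almost every $z\in\C^n$, let $g_\alpha(z)$ be the sum of $f_\alpha(x)$ over $x\in F\cap\pi_\alpha^{-1}(z)$. The number of terms is bounded, and $\log(e+K^nf_\alpha)\leq L+n\log K$. So the change of variables formula gives
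\[
\int_{\C^n}g_\alpha\log^s(e+K^ng_\alpha)\,dx\leq M':=CM.
\]
Define $r$ by $r^{2n}=K^nM'$, and let $B$ be any ball in $\C^n$ of radius $r$, with center $z_0$. The function $K^ng_\alpha(z_0+rz)$ satisfies the assumption of (K). Rescaling, we obtain a psh function $\psi$ on $B$ with
\[
(dd^c\psi)^n=g_\alpha\beta^n,\qquad\osc\psi\leq CM^{1/n}.
\]
On $\pi_\alpha^{-1}(B)$ we have $(dd^c(\psi\circ\pi_\alpha))^n\geq1_FT^n$. Hence $dd^c(\psi\circ\pi_\alpha)\wedge T^{n-1}\geq1_FT^n$ by (M). By Lemma \ref{lem:hardy}(i),
\begin{equation}\label{eq:ball}
\int_Fv^2d\mu\leq CM^{1/n}E(v)
\end{equation}
for all smooth $v$ with compact support in $\pi_\alpha^{-1}(B)$.

Fix $\chi_\alpha\in C^\infty_{cpt}(U_\alpha)$ with $\sum\chi_\alpha^2=1$. Choose a locally finite family of smooth functions $\zeta_i$ on $\C^n$, each compactly supported in a ball of radius $r$, with $\sum\zeta_i^2=1$ and $\sum|\nabla\zeta_i|^2\leq Cr^{-2}$. The functions $v_{\alpha i}=u\chi_\alpha\cdot(\zeta_i\circ\pi_\alpha)$ satisfy
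\[
\sum v_{\alpha i}^2=u^2,\qquad\sum\Gamma(v_{\alpha i})\leq\Gamma(u)+C(1+r^{-2})u^2\tau.
\]
Now sum \eqref{eq:ball} over $\alpha$ and $i$, and use Lemma \ref{lem:hardy}(ii) and $M^{1/n}r^{-2}\leq C/K$.
\end{proof}

Let $\sigma=\tau+L^p\mu$ and $\kappa=(1-\theta)/n$. Note that $\sigma\geq\mu$ and $\sigma(X)\leq C$. Maz'ya's truncation method \cite{Ma} turns Lemma \ref{lem:trace} into two inequalities of Nash type.

\begin{lem}\label{lem:nash}
Let $0\leq h\in C^\infty(X)$ with $\int h\,d\mu\leq1$. Put $a=\|h\|^2$ and $b=1+\int h\,d\sigma$. Then
\begin{equation}\label{eq:nash}
a^{1+\kappa}\leq CE_1(h),\qquad a^{1+1/n}\leq Cb^{\theta/n}E_1(h).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta:\R\to[0,1]$ be smooth with $\eta=0$ on $(-\infty,1]$, $\eta=1$ on $[2,\infty)$ and $|\eta'|\leq2$. For $l\in\Z$ put
\[
u_l=\eta(2^{-l}h),\qquad F_l=\{h\geq2^{l+1}\},\qquad m_l=\mu(F_l)\leq2^{-l}.
\]
Then $\sum_l4^lE_1(u_l)\leq4E_1(h)$.

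Assume $m_l>0$, and let $D$ be an upper bound for $\sigma(\{h>2^l\})$. Thus $D\geq m_l$ and $D\geq\int u_l^2d\tau$. Apply Lemma \ref{lem:trace} to $u_l$ and $F_l$ with $K=C'D/m_l$. For a suitable constant $C'\geq1$, its last term is at most $m_l/2$. By H\"older's inequality and $\log^sK\leq CK^\theta$, we have $M\leq Cm_l^{1-\theta}D^\theta$. Hence
\[
m_l\leq Cm_l^\kappa D^{\theta/n}E_1(u_l).
\]
We may take $D=\sigma(X)$ or $D=2^{-l}b$. As $\kappa+\theta/n=1/n$, these choices give
\begin{equation}\label{eq:levels}
m_l\leq C2^{-l\kappa}E_1(u_l),\qquad m_l\leq C2^{-l/n}b^{\theta/n}E_1(u_l).
\end{equation}
Let $a>0$. The set $\{h<a/2\}$ contributes at most $a/2$ to $\int h^2d\mu$, so
\[
a\leq32\sum_{2^l>a/8}4^lm_l.
\]
Inserting \eqref{eq:levels} proves \eqref{eq:nash}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
By Lemma \ref{lem:hardy}(ii), the functional $u\mapsto\int u\,d\tau$ extends continuously to $H$. For bounded $h\in\Dom\cE$, let $\ell(h)$ be its value at $\hat h$ plus $\int hL^pd\mu$. Then $\ell$ is linear and continuous for the norm $\cE_1(h)^{1/2}+\|h\|_\infty$. Also, $\ell(h)=\lim\int u_k\,d\sigma$ for every uniformly bounded recovery sequence. In particular, $\ell(1)=\sigma(X)$, and $\ell(h)\geq0$ if $h\geq0$.

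Using nonnegative recovery sequences, divided by $\max(1,\int u_kd\mu)$, we extend \eqref{eq:nash} to bounded $h\in\Dom\cE$ with $h\geq0$ and $\int h\,d\mu\leq1$. Here $E_1$ is replaced by $\cE_1$, and $b=1+\ell(h)$.

By truncation and homogeneity, the first inequality gives the Nash inequality
\[
\|h\|^{2+2\kappa}\leq C\cE_1(h)\|h\|_{L^1(\mu)}^{2\kappa}\qquad\mbox{on }\Dom\cE.
\]
So $e^{-t\Delta}$ maps $L^1(\mu)$ boundedly to $L^\infty(\mu)$ for all $t>0$ (see \cite[\S2.4]{Da}). As $\mu$ is finite, the resolvent is compact, the $e_k$ are bounded, and
\[
P_t(x,y)=\sum_ke^{-t\lambda_k}e_k(x)e_k(y)
\]
converges uniformly (see \cite[\S2.1]{Da}).

For almost every $x$ and all $t>0$, the function $h_t=P_t(x,\cdot)\in\Dom\cE$ is bounded and nonnegative with integral $1$. Set $b(x,t)=1+\ell(h_t)$. Since the constant $1$ lies in $\ker\Delta$,
\begin{equation}\label{eq:mean}
\int b(x,t)\,d\mu(x)=V+\sum_ke^{-t\lambda_k}\langle e_k,1\rangle\ell(e_k)=V+\sigma(X).
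\end{equation}
The function $y(t)=e^{-2t}\|h_t\|^2=e^{-2t}P_{2t}(x,x)$ satisfies $y'=-2e^{-2t}\cE_1(h_t)$. For $t\leq1$, the second inequality in \eqref{eq:nash} therefore gives $(y^{-1/n})'\geq c\,b^{-\theta/n}$. Integrating and applying Jensen's inequality, we find
\[
P_{2t}(x,x)\leq Ct^{-n}\Big(\frac1t\int_0^tb(x,t')\,dt'\Big)^\theta.
\]
Raise this to the power $q=1/\theta$ and use \eqref{eq:mean}.
\end{proof}

As $\rho_\lambda(x)\leq eP_{1/\lambda}(x,x)$, it follows that
\begin{equation}\label{eq:rho}
\|\rho_\lambda\|_{L^q(\mu)}\leq C\lambda^n\qquad\mbox{for }\lambda\geq1.
\end{equation}

\section{Weyl's law on singular K\"ahler spaces}\label{sec:weyl}

\subsection{Covering by flat cubes}

Let $d=2n$, and let $x_1,\dots,x_d$ be the real coordinates of a holomorphic chart of $X_\reg$. Then $\mu=m\,dx$ and $\Gamma(u)=A(\nabla u,\nabla u)$, where
\[
A^{ij}=\frac{dx_i\wedge d^cx_j\wedge T^{n-1}}{(n-1)!}
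\]
is symmetric and positive semidefinite. The current $d^cx_j\wedge T^{n-1}$ is closed, which means that $\sum_i\partial_iA^{ij}=0$. For $T=\beta$ we have $A=I\,dx$ and $m=1$.

The subscript $\ac$ denotes the absolutely continuous part of a current. The following lemma is essentially known (compare \cite[\S5]{BT1} and \cite{Bo}).

\begin{lem}\label{lem:ac}
Almost everywhere, $(T^n)_\ac=(T_\ac)^n$ and $(T^{n-1})_\ac=(T_\ac)^{n-1}$.
\end{lem}

\begin{proof}
Let $R=dd^cv$ with $v$ bounded and psh, and write $(R^n)_\ac=g\beta^n$. The convolutions $v_\epsilon$ decrease to $v$, and $dd^cv_\epsilon\to R_\ac$ almost everywhere. Fatou's lemma gives $g\beta^n\geq(R_\ac)^n$.

Conversely, let $S$ be a constant positive $(1,1)$-form with $S^n=\beta^n$. By (M), $R_\ac\wedge S^{n-1}\geq g^{1/n}\beta^n$ almost everywhere. The infimum of the left-hand side over a countable dense set of such $S$ is $((R_\ac)^n/\beta^n)^{1/n}\beta^n$. Hence $(R^n)_\ac=(R_\ac)^n$.

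Apply this to $R=T+tS$ for rational $t\geq0$, and compare the coefficients of $t^0$ and $t^1$. This gives the first identity, and the second after wedging with $S$. As these forms $S$ span all $(1,1)$-forms, the lemma follows.
\end{proof}

\begin{lem}\label{lem:cubes}
Let $0<\delta<1/2$. For every sufficiently small $r>0$ there is a finite family $\cQ$ of disjoint open sets $Q\subset\subset X_\reg$ with the following properties. Each $Q$ is a cube of side $r$ in a holomorphic chart in which $(A,m)$ is $\delta$-flat on $Q$. The union $G=\bigcup Q$ satisfies
\[
\mu(X\setminus G)\leq\delta,\qquad\big|\#\cQ\cdot r^d-V\big|\leq(2V+1)\delta.
\]
\end{lem}

\begin{proof}
Let $0<\epsilon<1/2$. Fix disjoint coordinate patches which cover $X$ up to a $\mu$-null set. Then $\mu$-almost every $x$ is a Lebesgue point of $A$ and $m$ at which $m(x)>0$ and Lemma \ref{lem:ac} holds. So $T_\ac(x)$ is positive definite. After a complex linear change of coordinates depending on $x$, we have $T_\ac(x)=\beta$, and therefore $m(x)=1$ and $A_\ac(x)=I$. In the new coordinates, the measure
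\[
D=|A-I\,dx|+|m-1|\,dx
\]
satisfies $D(B)\leq\epsilon|B|$ for all sufficiently small balls $B$ of the original patch centered at $x$.

By the Besicovitch covering theorem, finitely many disjoint balls of this kind cover $X$ up to $\mu$-measure $\epsilon$. As $\mu(B)\geq|B|/2$, we have $\sum|B|\leq2V$. In each $B$, take the cubes of a grid of mesh $r$ in the new coordinates which are relatively compact in $B$. They miss a part of $B$ whose $\mu$-measure tends to $0$ with $r$.

Discard the cubes with $D(Q)>\delta r^d$. Those in $B$ have total volume at most $\epsilon|B|/\delta$, and hence $\mu$-measure at most $2\epsilon|B|/\delta$. So the remaining cubes satisfy
\[
\mu(X\setminus G)\leq\epsilon+4V\epsilon/\delta+o(1)\qquad\mbox{as }r\to0.
\]
This is at most $\delta$ if first $\epsilon$ and then $r$ are small. The last assertion follows from $|\mu(Q)-r^d|\leq\delta r^d$.
\end{proof}

\subsection{Asymptotics of the eigenvalues and of the spectral function}

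We compare the Riesz mean
\[
S(\lambda)=\sum_k(\lambda-\lambda_k)_+=\int_0^\lambda N(t)\,dt
\]
with Neumann problems from above and with localized plane waves from below. This scheme is classical; see \cite{Fr} for a version with rough potentials.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $1<q<p/n$ and $0<\epsilon<1/4$. Below, $C$ is independent of $\epsilon$, of $\lambda$ and of the parameters that we now choose.

Choose $\zeta\in C^\infty_{cpt}(Q_0)$ with $0\leq\zeta\leq1$ and $\int\zeta^2dy\geq1-\epsilon$. By counting lattice points, we find $\Lambda\geq1$ such that $\int|\nabla\zeta|^2dy\leq\epsilon\Lambda$,
\[
\sum_i(\Lambda-\nu_i)_+\leq\Big(\frac{c_n}{n+1}+\epsilon\Big)\Lambda^{n+1},
\]
and the set $Z=\{z\in2\pi\Z^d:|z|^2\leq\Lambda\}$ satisfies
\[
|\#Z-c_n\Lambda^n|\leq\epsilon\Lambda^n,\qquad\sum_{z\in Z}|z|^2\leq\Big(\frac{nc_n}{n+1}+\epsilon\Big)\Lambda^{n+1}.
\]
Next, choose $\delta>0$ so small that Theorem \ref{thm:neumann} applies and that each of
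\[
\delta^{1-1/q},\qquad2^d\delta,\qquad\delta\,\#Z,\qquad\delta\max_{z\in Z}\|\nabla(\zeta e^{iz\cdot y})\|_\infty^2
\]
is at most $\epsilon$. For large $\lambda$, put $r=(\Lambda/\lambda)^{1/2}$ and take $\cQ$ and $G$ from Lemma \ref{lem:cubes}. Thus
\begin{equation}\label{eq:count}
|\#\cQ\cdot\Lambda^n-V\lambda^n|\leq C\epsilon\lambda^n.
\end{equation}
On each $Q\in\cQ$, let $y\in Q_0$ be the rescaled coordinate.

\smallskip
{\it Upper bound.} Let $\psi_{Q,i}=r^{-d/2}\psi_i(y)1_Q$, so that $\|\psi_{Q,i}\|^2\leq1+\epsilon$. Rescaled to $Q$, Theorem \ref{thm:neumann} states that, for $u\in C^\infty(X)$,
\begin{multline*}
\lambda\int_Qu^2d\mu-\int_Q\Gamma(u)\\
\leq\frac\lambda\Lambda\sum_i(\Lambda-\nu_i)_+\langle u,\psi_{Q,i}\rangle^2+\epsilon\frac\lambda\Lambda\,r^{d(1-1/q)}\Big(\int_Q|u|^{2q}d\mu\Big)^{1/q}.
\end{multline*}
We sum over $Q$, apply H\"older's inequality to the last terms, and pass to the limit along a uniformly bounded recovery sequence. For every bounded $h\in\Dom\cE$, this gives
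\[
\lambda\int_Gh^2d\mu-\cE(h)\leq\frac\lambda\Lambda\sum_{Q,i}(\Lambda-\nu_i)_+\langle h,\psi_{Q,i}\rangle^2+C\epsilon\lambda\|h\|^2_{L^{2q}(\mu)}.
\]
Insert $h=\sum_{\lambda_k\leq\lambda}\xi_ke_k$ with independent standard Gaussian variables $\xi_k$, and take expectations. Each $h(x)$ is a centered Gaussian with variance $\rho_\lambda(x)$. So Jensen's inequality and \eqref{eq:rho} give
\[
\mathbb E\|h\|^2_{L^{2q}(\mu)}\leq C\|\rho_\lambda\|_{L^q(\mu)}\leq C\lambda^n.
\]
Bessel's inequality gives $\mathbb E\langle h,\psi_{Q,i}\rangle^2\leq1+\epsilon$. The expectation of the left-hand side is $S(\lambda)-\lambda\int_{X\setminus G}\rho_\lambda\,d\mu$. By \eqref{eq:rho} and H\"older's inequality, the last integral is at most $C\delta^{1-1/q}\lambda^n$. With \eqref{eq:count}, we conclude that
\begin{equation}\label{eq:upper}
S(\lambda)\leq\Big(\frac{c_nV}{n+1}+C\epsilon\Big)\lambda^{n+1}.
\end{equation}

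\smallskip
{\it Lower bound.} We complexify $L^2(\mu)$. For $Q\in\cQ$ and $z\in Z$, let
\[
v_{Q,z}=r^{-d/2}\zeta(y)e^{iz\cdot y}1_Q,\qquad\gamma=\frac1{1+\epsilon}\sum_{Q,z}\langle\,\cdot\,,v_{Q,z}\rangle v_{Q,z}.
\]
For fixed $Q$, the Gram matrix of the $v_{Q,z}$ with respect to $dx$ is at most $I$. Passing to $\mu$ changes each entry by at most $\delta$. Hence $0\leq\gamma\leq1$.

On the diagonal, the kernel of $\gamma$ is
\[
\rho^\gamma=(1+\epsilon)^{-1}\,\#Z\,\Lambda^{-n}\lambda^n\zeta(y)^2
\]
on each $Q$, and it vanishes outside $G$. Therefore
\begin{equation}\label{eq:gamma}
\|\rho^\gamma-c_n\lambda^n\|_{L^1(\mu)}\leq C\epsilon\lambda^n.
\end{equation}
Flatness also gives $\cE(v_{Q,z})\leq E(v_{Q,z})\leq r^{-2}(|z|^2+2\epsilon\Lambda)$. By \eqref{eq:gamma} and \eqref{eq:count}, the numbers $\gamma_k=\langle\gamma e_k,e_k\rangle\in[0,1]$ thus satisfy
\[
\Big|\sum_k\gamma_k-c_nV\lambda^n\Big|\leq C\epsilon\lambda^n,\qquad\sum_k\lambda_k\gamma_k\leq\Big(\frac{nc_nV}{n+1}+C\epsilon\Big)\lambda^{n+1}.
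\]
It follows that
\begin{equation}\label{eq:lower}
S(\lambda)\geq\sum_k(\lambda-\lambda_k)\gamma_k\geq\Big(\frac{c_nV}{n+1}-C\epsilon\Big)\lambda^{n+1}.
\end{equation}
As $\epsilon$ is arbitrary, \eqref{eq:upper} and \eqref{eq:lower} show that $S(\lambda)\sim c_nV\lambda^{n+1}/(n+1)$. Since $N$ is monotone, this implies $N(\lambda)\sim c_nV\lambda^n$.

\smallskip
{\it The local law.} By \eqref{eq:upper} and \eqref{eq:lower},
\[
\sum_{\lambda_k\leq\lambda}(\lambda-\lambda_k)(1-\gamma_k)\leq S(\lambda)-\sum_k(\lambda-\lambda_k)\gamma_k\leq C\epsilon\lambda^{n+1}.
\]
For large $\lambda$, the law just proved shows that at most $C\sqrt\epsilon\,\lambda^n$ eigenvalues lie in $[(1-\sqrt\epsilon)\lambda,\lambda]$. Hence
\[
\sum_{\lambda_k\leq\lambda}(1-\gamma_k)\leq C\sqrt\epsilon\,\lambda^n.
\]
Let $\Pi$ be the spectral projection of $\Delta$ for $[0,\lambda]$. As $\gamma^{1/2}\geq\gamma$, the Hilbert--Schmidt norm satisfies
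\[
\|\Pi-\gamma^{1/2}\|_{HS}^2\leq\Tr\gamma-N(\lambda)+2\sum_{\lambda_k\leq\lambda}(1-\gamma_k)\leq C\sqrt\epsilon\,\lambda^n.
\]
The numbers $\rho_\lambda(x)^{1/2}$ and $\rho^\gamma(x)^{1/2}$ are the $L^2$-norms of the kernels $\Pi(x,\cdot)$ and $\gamma^{1/2}(x,\cdot)$. So
\[
\|\rho_\lambda^{1/2}-(\rho^\gamma)^{1/2}\|\leq\|\Pi-\gamma^{1/2}\|_{HS}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:gamma} now give
\[
\|\rho_\lambda-c_n\lambda^n\|_{L^1(\mu)}\leq C\epsilon^{1/4}\lambda^n
\]
for large $\lambda$. Thus $\lambda^{-n}\rho_\lambda\to c_n$ in $L^1(\mu)$. As \eqref{eq:rho} holds for all exponents below $p/n$, interpolation gives convergence in $L^q(\mu)$ for all $q<p/n$.

Finally,
\[
t^nP_t(x,x)=\int_0^\infty e^{-a}\,t^n\rho_{a/t}(x)\,da,
\]
and $\|t^n\rho_{a/t}\|_{L^q(\mu)}\leq C(1+a)^n$ for $t\leq1$. By dominated convergence, the integral tends to $c_nn!=(4\pi)^{-n}$ in $L^q(\mu)$.
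\end{proof}

\subsection{Sharpness of the assumption}

Regularity of the potential alone does not imply Weyl's law. On $\mathbb P^1$, the current $T=dd^c\log^+|z|$ has Lipschitz potentials, and $\mu$ is arc length on the unit circle. Here $\Delta$ is twice the Dirichlet-to-Neumann operator of the disc, with eigenvalues $2|k|$, $k\in\Z$. So $N(\lambda)\sim\lambda$, whereas $c_1V=1/2$. We now show that absolute continuity of $\mu$ is not enough either.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $\epsilon>0$ and $R\geq1$, define on $\C^n$
\[
w(z)=\begin{cases}|z|^2,&|z|^2\geq\epsilon,\\
\epsilon+\epsilon\log(|z|^2/\epsilon),&\epsilon e^{-R}\leq|z|^2\leq\epsilon,\\
e^R|z|^2-\epsilon R,&|z|^2\leq\epsilon e^{-R}.\end{cases}
\]
This is a convex increasing function of $t=\log|z|^2$. It is psh and of class $C^{1,1}$, and $\big|w-|z|^2\big|\leq\epsilon R$. The Monge--Amp\`ere density of $dd^cw/4$ in the three regions is $1$, $0$ and $e^{nR}$, respectively. So the inner ball has $\mu$-measure $\pi^n\epsilon^n/n!$, and it contributes at most $C\epsilon^nR^p$ to the integral in \eqref{eq:ent}.

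Let $u=\eta((\log\epsilon-t)/R)$, where $\eta$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The current equals $\epsilon\,dd^ct/4$ on the annulus. Hence
\[
E(u)\leq C\epsilon^{n-1}/R\leq\frac C{\epsilon R}\|u\|^2.
\]

Let $X=\C^n/\Z[i]^n$ and $\omega=\beta$. For $k\geq2$, put
\[
a_k=(2^{-k},0,\dots,0),\qquad\epsilon_k=4^{-k-2},\qquad R_k=\frac1{\epsilon_k\log k}.
\]
The balls $\{|z-a_k|^2\leq\epsilon_k\}$ are disjoint. With the corresponding functions $w_k$, let
\[
\varphi=\frac14\sum_{k\geq2}\big(w_k(z-a_k)-|z-a_k|^2\big).
\]
The terms have disjoint supports and tend to $0$ uniformly. So $\varphi$ is continuous and $\omega$-psh. Since $T^n$ does not charge the origin, $T^n=f\omega^n$, and for $p<n$
\[
\int f\log^p(e+f)\,\omega^n\leq C+C\sum_{k\geq2}\epsilon_k^{n-p}(\log k)^{-p}<\infty.
\]
The test functions $u_2,\dots,u_k$ have disjoint supports, and their Rayleigh quotients are at most $C\log k$. As $\cE\leq E$, the spectral subspace of $\Delta$ for $[0,C\log k]$ has dimension at least $k-1$.
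\end{proof}

\end{document}
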